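\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\bbbc{{\mathbb C}}
\def\bbbz{{\mathbb Z}}
\def\fr#1{{\mathfrak{#1}}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Res{\mathop{\rm Res}}
\def\eop{\hfill$\square$\medskip}

\begin{document}
\baselineskip=16pt

\begin{center}
{\bf CLASSIFICATION, REAL FORMS AND HAMILTONIAN STRUCTURES OF INTEGRABLE
$N$-WAVE SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We consider systems of $N$ waves in $1+1$ dimensions with
arbitrary group velocities and arbitrary three-wave couplings. No Lax pair
or Hamiltonian is assumed. We prove that an irreducible system has a
nondegenerate higher symmetry if and only if it is a $\bbbz_m$-reduction,
$m\ge1$, of the $N$-wave equation of a simple Lie algebra. The system
determines both the algebra and the reduction. For real velocities only real
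forms and $\bbbz_2$-reductions occur. We also find all local Hamiltonian
structures of these systems. Up to a factor there is at most one, and a
canonical one exists exactly when $m=1$.

\bigskip

{\bf 1. Preliminary.}
Integrable $N$-wave interactions are usually obtained by reducing a Lax pair
of Zakharov--Shabat type. The problem treated here is whether this procedure
gives all of them.

Let $\fr{g}$ be a complex simple Lie algebra. Let $I,J\in\fr{g}$ be linearly
independent commuting semisimple elements with
$\fr{z}:=\ker\ad_J\subset\ker\ad_I$. Put $\fr{m}=[J,\fr{g}]$ and
$A=\ad_J^{-1}\ad_I$ on $\fr{m}$. The operators
\begin{equation}\label{lax}
L(\lambda)=\partial_x+u-\lambda J,\qquad
M(\lambda)=\partial_t+Au-\lambda I,\qquad u(x,t)\in\fr{m},
\end{equation}
commute when $u_t=Au_x+[u,Au]$. With $u=-i[J,Q]$ this is the $N$-wave
equation of \cite{ZM,GG}. Let $\theta$ be an automorphism of $\fr{g}$ with
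\[
\theta^m=1,\qquad \theta J=\omega J,\qquad \theta I=\omega I,\qquad
\omega=e^{2\pi i/m}.
\]
Mikhailov's condition \cite{Mi} $\theta L(\omega^{-1}\lambda)=L(\lambda)$
restricts $u$ to the fixed points of $\theta$:
\begin{equation}\label{red}
u_t=Au_x+[u,Au],\qquad u(x,t)\in V=\fr{m}^\theta .
\end{equation}
We call $(\fr{g},I,J,\theta)$ the {\it data} of (\ref{red}). The element $J$
need not be regular, and $m=1$ is the unreduced case.

Gerdjikov and Grahovski \cite{GG} showed that passing to a real form keeps
the canonical symplectic form and the $r$-matrix, whereas for $m=2$ this
form degenerates and the odd members of its hierarchy remain. The
$\bbbz_2$-reductions in ranks two and three are listed in \cite{GGK}, and
reductions by the Coxeter automorphism are treated in \cite{GY}. In these
works the Lax pair is given in advance.

We start instead from a general {\it $N$-wave system}
\begin{equation}\label{sys}
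u_t=F(u):=Au_x+\tfrac12B(u,u),\qquad u(x,t)\in V=\bbbc^N .
\end{equation}
Here $A$ is diagonalizable. Its eigenvalues $a,b,c,\dots$ are the
{\it velocities}. They may be complex, and the eigenspaces $V_a$ may have
any dimension. A superscript $c$ denotes the component in $V_c$. The map $B$
is bilinear and symmetric, and couples waves of three different velocities:
\begin{equation}\label{three}
B^c(V_a,V_b)=0\quad\mbox{unless $a,b,c$ are pairwise distinct.}
\end{equation}
A complex amplitude and its conjugate count as two components. Equation
(\ref{red}) has this form, with $B(X,Y)=(b-a)[X,Y]$ for $X\in V_a$,
$Y\in V_b$.

An {\it ideal} of (\ref{sys}) is an $A$-invariant subspace $W$ with
$B(V,W)\subset W$, so that $u$ modulo $W$ obeys a closed subsystem. The
system is {\it irreducible} if $B\ne0$ and its only ideals are $0$ and $V$.
A {\it symmetry} is a flow $u_y=G$ commuting with (\ref{sys}), where $G$ is
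a polynomial in $u,u_x,\dots$ with constant coefficients. It is a
{\it nondegenerate higher symmetry} if, for some $n\ge2$, the matrix $D$ in
its linear term $D\partial_x^nu$ is invertible.

\medskip
{\bf Theorem 1.} {\it An irreducible $N$-wave system has a nondegenerate
higher symmetry if and only if a linear change of $u$ brings it to the form
(\ref{red}). Every system (\ref{red}) is irreducible. It determines $m$ and
its data, up to isomorphism and a common factor in $I$ and $J$.}
\medskip

In Vinberg's terminology the data are a $\bbbz_m$-grading of rank at least
two and a pair of vectors in a Cartan subspace. These gradings are known
\cite{Vi,RLYG}, so the classification is explicit. Theorem 1 is proved in
Sections 2--4. Theorem 2 describes the real forms, and Theorem 3 extends the
Hamiltonian analysis of \cite{GG} to all $m$ and all local Poisson brackets.

The closest classifications known to us concern other equations. Svinolupov
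related multicomponent KdV and NLS systems with a symmetry to Jordan
structures, see \cite{Sv,So}. The symbolic method has given classifications
of homogeneous scalar equations \cite{SW} and, recently, of two-component
systems of orders three and five \cite{MNW}. We use this method together
with the principle of Zakharov and Schulman \cite{ZS} that an additional
invariant forces resonant amplitudes to vanish. The link between
cancellation of poles and root systems is familiar from affine Toda theory
\cite{DP}. The contour argument which ends Section 4 is modelled on the
commutator formula for vertex algebras \cite{Ka}.

\medskip

{\bf 2. The resonance algebra.}
Let (\ref{sys}) be irreducible. Then
\begin{equation}\label{irr}
V_c=\sum_{a,b}B^c(V_a,V_b),\qquad
\{X\in V_c:\ B(X,V)=0\}=0,
\end{equation}
because each of these two families of subspaces spans an ideal.

Define the {\it resonance algebra} $\fr{r}$ as the Lie algebra with the
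following presentation. The generators are $X(k)$, where $X\in V_a$ and
$k\in\bbbc^*$, and they are linear in $X$. For $X\in V_a$, $Y\in V_b$ and
$a\ne b$ the relations are
\begin{equation}\label{rel}
[X(k),Y(l)]=
\begin{cases}
\dfrac{B^c(X,Y)}{b-a}\,(k+l)&\mbox{if $ak+bl=c(k+l)$ for a velocity $c$,}\\[2mm]
0&\mbox{if there is no such velocity.}
\end{cases}
\end{equation}
In the first line $k+l$ is the argument of the generator. Given $k$ and
$c\ne a,b$, this line applies to exactly one $l$. The algebra $\fr{r}$ is
graded by $\bbbc^2$, with $\deg X(k)=(k,ak)$. The group $\bbbc^*$ acts on it
by the automorphisms $\tau_sX(k)=X(sk)$.

The relations may force $\fr{r}=0$. We shall see that $\fr{r}\neq0$ exactly
in the integrable case. The first lemma controls the brackets which
(\ref{rel}) leaves unspecified.

\medskip
{\bf Lemma 1.} {\it Let a $\bbbc^2$-graded Lie algebra $\fr{a}$ be generated
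by subspaces $U_p\subset\fr{a}_p$, $p\ne0$, such that
\begin{equation}\label{gen}
U_p=\sum_{q\notin\bbbc p}[U_q,U_{p-q}]\qquad\mbox{for all }p\ne0 .
\end{equation}
Call a family of subspaces $W_p\subset U_p$ stable if
$[U_q,W_p]\subset W_{p+q}$ for linearly independent $p,q$. For a stable
family put $W_0=\sum_p[U_{-p},W_p]$. Then $W_0\oplus\bigoplus_{p\ne0}W_p$ is
an ideal. In particular $\fr{a}_p=U_p$ for $p\ne0$.}

{\it Proof.} We must show $[U_q,W_p]\subset W_{p+q}$ for $p\in\bbbc q$. For
$p=-q$ this is the definition of $W_0$. By (\ref{gen}), $U_q$ is spanned by
brackets $[y,z]$ of generators with degrees outside $\bbbc q$. If
$p\ne0,-q$, then every bracket in $[y,[z,W_p]]$ and $[z,[y,W_p]]$ joins
independent degrees, so the result lies in $W_{p+q}$.

It remains to take $w\in[U_{-r},W_r]$. If $q\notin\bbbc r$, the Jacobi
identity gives $[U_q,w]\subset W_q$. If $q\in\bbbc r$, we apply this to $y$
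and $z$ and use stability again. The last claim is the case $W_p=U_p$. \eop

By (\ref{irr}) and (\ref{rel}), the generators of $\fr{r}$ satisfy
(\ref{gen}). Assume $\fr{r}\ne0$. The kernel of $X\mapsto X(k)$ is
independent of $k$, because of $\tau_s$. By (\ref{rel}) these kernels span a
proper ideal of $V$, so they vanish. Thus $\fr{r}_{(k,ak)}\simeq V_a$, and no
other nonzero degrees occur.

By (\ref{irr}) the centre of $\fr{r}$ lies in degree zero. Let $\fr{l}$ be
the quotient of $\fr{r}$ by its centre. An ideal of $\fr{l}$ contained in
$\fr{l}_0$ is zero, since its preimage commutes with all generators.

\medskip
{\bf Lemma 2.} {\it If $\fr{r}\ne0$, then $\fr{l}$ has a finite-dimensional
simple graded ideal $\fr{g}$, and $\fr{l}$ is the direct sum of the distinct
ideals $\tau_s\fr{g}$.}

{\it Proof.} Let $x\in\fr{l}_p$, $p\ne0$. By (\ref{rel}), $[x,\fr{l}_q]\ne0$
for only finitely many $q\notin\bbbc p$. Decomposing $x$ by (\ref{gen}), we
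get the same for nonzero $q\in\bbbc p$. Also $[x,\fr{l}_0]\subset\fr{l}_p$.
Hence $\ad_x$ has finite rank for the generators, and therefore for all
$x\in\fr{l}$.

Let $y_1,\dots,y_d$ be a basis of a complement to the centralizer of $x$. By
the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $x$ is spanned
by the elements $\ad_{y_1}^{i_1}\cdots\ad_{y_d}^{i_d}x$. It lies in
$\bbbc x+\sum_i[y_i,\fr{l}]$ and so has finite dimension. Consequently
$\fr{l}$ has a finite-dimensional minimal graded ideal $\fr{g}\ne0$.

The ideal $\sum_s\tau_s\fr{g}$ is $\bbbc^*$-invariant and is not contained in
$\fr{l}_0$. Its components of nonzero degree therefore define a nonzero ideal
of $V$, and so it equals $\fr{l}$. Distinct minimal graded ideals commute. It
follows that $\fr{g}$ is not abelian and has no proper nonzero graded ideals
of its own.

The grading of $\fr{g}$ is given by two commuting diagonalizable derivations.
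The radical is invariant under them, and $[\fr{g},\fr{g}]=\fr{g}$, so the
radical is zero. The two derivations are then inner. Hence all ideals of
$\fr{g}$ are graded, and $\fr{g}$ is simple. \eop

{\bf 3. The reduction group.}
We now show that $\fr{r}\ne0$ implies the form (\ref{red}). Write the two
grading derivations of $\fr{g}$ as $\ad_J$ and $\ad_I$, acting on
$\fr{g}_{(k,ak)}$ by $k$ and $ak$. Then $I,J$ are semisimple and commute, and
$\ker\ad_J=\fr{g}_0\subset\ker\ad_I$. They are independent by (\ref{gen}).

The reduction group is the stabilizer of $\fr{g}$ in $\bbbc^*$. It acts
freely on the finite set of nonzero degrees of $\fr{g}$, so it is the group
$\bbbz_m$ of $m$-th roots of unity for some $m$. The restriction $\theta$ of
$\tau_{1/\omega}$ to $\fr{g}$ satisfies $\theta^m=1$, $\theta J=\omega J$ and
$\theta I=\omega I$.

For $x\in\fr{g}_p$, $p\ne0$, put $\bar x=\sum_{j=0}^{m-1}\theta^jx$. Define
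$e(X(k))=X$, so that $e\tau_s=e$. By Lemma 2,
\[
\fr{l}_{(1,a)}=\bigoplus_{k\in\bbbc^*/\bbbz_m}\tau_{1/k}\,\fr{g}_{(k,ak)} .
\]
Hence $\bar x\mapsto e(x)$ defines a linear bijection $\fr{m}^\theta\to V$
which preserves velocities. Let $x,y\in\fr{g}$ be homogeneous, with
velocities $a\ne b$. The bijection sends
$[\bar x,\bar y]=\sum_j\overline{[x,\theta^jy]}$ to
\[
\sum_je[x,\theta^jy]=\sum_{s\in\bbbc^*}e[x,\tau_sy]
=\frac{B(ex,ey)}{b-a}.
\]
The first equality holds because distinct summands of $\fr{l}$ commute, and
the second is (\ref{rel}). Thus (\ref{sys}) is the system (\ref{red}).

{\it Irreducibility and uniqueness.} Conversely, take any data and grade
$\fr{g}$ by the eigenvalues of $(\ad_J,\ad_I)$. For $p\ne0$ let
$\fr{n}=\bigoplus_{q\notin\bbbc p}\fr{g}_q$. The remaining $\fr{g}_q$
normalize $\fr{n}$, so $\fr{n}+[\fr{n},\fr{n}]$ is a nonzero ideal:
\begin{equation}\label{nn}
\fr{g}=\fr{n}+[\fr{n},\fr{n}].
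\end{equation}
In particular the spaces $\fr{g}_p$ satisfy (\ref{gen}).

Let $s$ run over representatives of $\bbbc^*/\bbbz_m$, including $1$. Let
$\fr{g}^{(s)}$ be a copy of $\fr{g}$ graded by
$\fr{g}^{(s)}_p=\fr{g}_{sp}$. Denote by $X_q$ the component of $X\in V$ in
$\fr{g}_q$, and consider the map
\begin{equation}\label{model}
X(k)\longmapsto (X_{sp})_s\in\bigoplus_s\fr{g}^{(s)},\qquad p=(k,ak).
\end{equation}
It is a bijection of $V_a$ onto the component of degree $p$, since a
$\theta$-fixed vector is freely determined by one component from each
$\bbbz_m$-orbit. It respects (\ref{rel}), since
$[X,Y]_{p+q}=[X_p,Y_q]$ when $p,q$ lie on the lines of the velocities
$a\ne b$ of $X,Y$.

A nonzero ideal $W\subset V$ gives a stable family in
$\bigoplus\fr{g}^{(s)}$. The ideal of Lemma 1 projects nontrivially to every
simple summand, so it is the whole sum. Hence $W=V$, and (\ref{red}) is
irreducible.

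The kernel of the surjection $\fr{r}\to\bigoplus\fr{g}^{(s)}$ lies in degree
zero and is therefore central. So (\ref{model}) identifies $\fr{l}$ with
$\bigoplus\fr{g}^{(s)}$. Here $\tau_s\fr{g}^{(s)}=\fr{g}^{(1)}$, and on each
summand $\tau_{1/\omega}=\theta$ and $e(x)=\bar x$. An isomorphism of two
systems induces an isomorphism of their algebras $\fr{l}$ which commutes with
$\tau_s$ and $e$ and maps summands to summands. Therefore $m=m'$, and the
given isomorphism extends to an isomorphism $\fr{g}\to\fr{g}'$ taking
$(I,J,\theta)$ to $(sI',sJ',\theta')$ for some $s$.

\medskip

{\bf 4. Higher symmetries.}
The symmetries of (\ref{red}) come from the Drinfeld--Sokolov construction
\cite{DS}, which we recall in the form given in \cite{DKV} for an arbitrary
semisimple $J$. There is a unique series
$\Psi=\sum_{j\ge1}\Psi_j\lambda^{-j}$ of $\fr{m}$-valued differential
polynomials such that $e^{\ad\Psi}L-\partial_x$ is $\fr{z}$-valued. For $K$
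in the centre of $\fr{z}$ write $e^{-\ad\Psi}K=\sum K_j\lambda^{-j}$. Then
$\partial_xK_j+[u,K_j]=[J,K_{j+1}]$, and the flows $u_y=[J,K_{n+1}]$ are
Hamiltonian with respect to $\ad_J$ and commute with one another.

The choice $K=-I$, $n=1$ gives the $N$-wave equation. The choice $K=-J$ gives
a flow with linear part $\ad_J^{1-n}\partial_x^nu$. For $u\in V$ the
uniqueness of $\Psi$ implies $\theta K_j=\omega^{1-j}K_j$, so this flow
preserves $V$ when $n\equiv1\pmod m$. Thus (\ref{red}) has nondegenerate
higher symmetries.

To finish the proof of Theorem 1 we must show that a nondegenerate higher
symmetry $G$ of an irreducible system forces $\fr{r}\ne0$. We linearize both
flows by one formal series, and let $\fr{r}$ act by taking residues of its
coefficients.

{\it The linearizing series.} Give $u$ and $\partial_x$ weight one. The
homogeneous components of $G$ are symmetries, so we may assume
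$G=D\partial_x^nu+\sum_{j\ge2}G_j(u,\dots,u)/j!$. The linear terms of the
commutation condition give $[A,D]=0$.

A {\it wave} is a pair $(X_i,k_i)$, where $X_i\in V_{a_i}$ and $k_i$ is a
variable. It stands for $X_ie^{k_ix}$. A finite set $S$ of waves is
{\it pure} if all its velocities are equal, and {\it mixed} otherwise. Put
\[
k_S=\sum_{i\in S}k_i,\qquad h_S^c=\sum_{i\in S}(a_i-c)k_i .
\]
A {\it symbol} is a $V$-valued function $f_S=f(X_1,k_1;\dots;X_r,k_r)$ which
is symmetric in the waves, multilinear in the $X_i$ and rational in the
$k_i$. When speaking of its poles we fix the velocities and regard $f_S$ as
a tensor-valued function of the $k_i$. The $G_j$ have polynomial symbols. Let
\[
{\cal H}_Sf_S=\sum_{i\in S}k_i^nf(\dots;DX_i,k_i;\dots)-k_S^nDf_S .
\]
The determinant of ${\cal H}_S$ is a product of polynomials
$\sum d_ik_i^n-d_0k_S^n$, where $d_0,\dots,d_r$ are eigenvalues of $D$. It is
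nonzero for $r\ge2$.

There are symbols $\phi_S$ with $\phi(X,k)=X$ such that, for $r\ge2$,
\begin{eqnarray}
{\cal H}_S\phi_S&=&\sum
G_j(\phi_{S_1},k_{S_1};\dots;\phi_{S_j},k_{S_j}),\label{G}\\
h_S^c\,\phi_S^c&=&\sum B^c(\phi_{S_1},\phi_{S_2}).\label{F}
\end{eqnarray}
The sums run over the partitions of $S$ into $j\ge2$ blocks and into two
blocks, respectively. Indeed, (\ref{G}) defines $\phi$ recursively. It says
that the formal change of variable with symbols $\phi_S$ carries the linear
flow $D\partial_x^n$ to $G$. Such changes can be composed and inverted,
because this only requires substituting the independent variables $k_{S_i}$
into rational functions. The pull-back of $F$ commutes with $D\partial_x^n$.
Its nonlinear terms are therefore annihilated by ${\cal H}_S$, so they
vanish. This is (\ref{F}).

In Lemmas 3--6 hyperplanes pass through the origin. The {\it support} of a
hyperplane is the set of waves whose variables occur in its equation. A
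hyperplane in $\bbbc^r$ is {\it singular} if $\det{\cal H}_S$ vanishes on it.

\medskip
{\bf Lemma 3.} {\it If $Z\subset\bbbc^r$ is singular and $r\ge3$, then $r=3$.
Moreover, either $Z=\{k_i+k_j=0\}$ with $i\ne j$, or
\begin{equation}\label{skew}
k_1,\ k_2,\ k_3,\ k_1+k_2+k_3\quad
\mbox{are pairwise linearly independent on }Z .
\end{equation}}

{\it Proof.} Embed $Z$ in $\bbbc^{r+1}$ by adding the coordinate $k_0=k_S$.
On $Z$ we have $\sum_{i=0}^re_ik_i^n=0$ with all $e_i\ne0$. The gradient of
this polynomial maps $Z$ into its two-dimensional annihilator and vanishes
only at the origin. Two homogeneous polynomials of positive degree in three
or more variables have a nontrivial common zero. Hence $r-1=\dim Z\le2$.

For $r=3$, divide the nonzero forms $k_i|_Z$ into proportionality classes.
There are at least two classes, and four classes give (\ref{skew}). If there
are at most three, the $n$-th powers of their representatives are
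independent, so each class has at least two members. Then, after renumbering,
the classes are $\{k_1,k_2\}$ and $\{k_3,k_0\}$. This forces
$k_1+k_2=k_0-k_3=0$. \eop

{\bf Lemma 4.} {\it The poles of $\phi_S$ are hyperplanes whose supports have
at most three elements. Those with support $\{1,2,3\}$ are poles of
$\phi_{\{1,2,3\}}$ and satisfy (\ref{skew}).}

{\it Proof.} We show by induction on $r$ that all poles are hyperplanes,
treating the mixed sets of each size first. For mixed $S$ all $h_S^c$ are
nonzero, and (\ref{F}) gives the claim.

Let $S$ be pure, of velocity $a$, with $r\ge2$. By (\ref{three}), (\ref{F})
and induction, $\phi_S\in V_a$. Add a wave $w=(Y,l)$ of velocity $b\ne a$ and
take $c\ne a,b$. The hyperplane
\[
Z:\quad(a-c)k_S+(b-c)l=0
\]
involves all $r+1$ variables, so it is not a pole for any proper subset of
$S\cup w$. On $Z$ the forms $l$ and $k_S+l$ are proportional, so $Z$ is not
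singular by Lemma 3. By (\ref{G}), $\phi_{S\cup w}$ has no pole on $Z$. Now
(\ref{F}) gives
\[
B^c(\phi_S,Y)=-\sum_{\emptyset\ne S'\subsetneq S}
B^c(\phi_{S'},\phi_{(S\setminus S')\cup w})\Big|_Z .
\]
The sets on the right are smaller than $S$, or mixed and of the same size.
Their poles restrict to hyperplanes in $Z\simeq\bbbc^r$. By (\ref{irr}) the
linear maps $B^c(\cdot,Y)$ separate the points of $V_a$. This completes the
induction.

Given a pole of $\phi_S$, take a minimal $S'\subset S$ for which $\phi_{S'}$
has this pole. By (\ref{G}) the hyperplane is singular for $S'$, and Lemma 3
gives the remaining claims. \eop

{\bf Lemma 5.} {\it Let $Z$ be a hyperplane with mixed support $R$, and let
$T$ be a set of further waves. Then $\phi_{R\cup T}$ has no pole on $Z$
unless $Z=\{h_R^c=0\}$ for a velocity $c$. In that case the pole is at most
simple, and
\begin{equation}\label{fact}
(h_R^c\phi_{R\cup T})|_Z=\phi(\rho,k_R;T),\qquad
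\rho:=(h_R^c\phi_R)|_Z\in V_c .
\end{equation}
For $R=\{1,2\}$ we have $\rho=B^c(X_1,X_2)$.}

{\it Proof.} A minimal set $S$ with a pole on $Z$ contains $R$. By (\ref{F}),
$Z=\{h_S^c=0\}$ for some $c$, and $h_S^c=h_R^c$ because the support is $R$.

Now let $Z=\{h_R^c=0\}$. Since $R$ is mixed, $k_R|_Z\ne0$, and hence
$h_R^{c'}|_Z\ne0$ for $c'\ne c$. The claims for $T=\emptyset$ follow from
(\ref{F}). Multiply (\ref{G}) by $h_R^c$ and restrict to $Z$. The terms in
which $R$ is divided among several blocks disappear. For $T=\emptyset$ this
gives
\begin{equation}\label{int}
\sum_{i\in R}k_i^n\rho(\dots,DX_i,\dots)=k_R^nD\rho .
\end{equation}
For $T\ne\emptyset$ we use induction on $|T|$. The right-hand side becomes
that of (\ref{G}) for the waves $(\rho,k_R),T$. By (\ref{int}) it equals
${\cal H}_{R\cup T}$ applied to $\phi(\rho,k_R;T)$. By Lemma 3,
${\cal H}_{R\cup T}$ is invertible at a generic point of $Z$. So the pole is
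at most simple and (\ref{fact}) holds. \eop

{\bf Lemma 6.} {\it Every pole of $\phi_S$ has the form $k_i=\beta k_j$,
$\beta\in\bbbc$.}

{\it Proof.} Otherwise, by Lemma 4, some $\phi_{\{1,2,3\}}$ has a pole
$Z=\{z(k_1,k_2,k_3)=0\}$ satisfying (\ref{skew}). Number the waves so that
$a_1\ne a_2$ or $a_1=a_2=a_3$. By (\ref{irr}) the pole is present for some
$X_1,X_2$ and some $X_3=B^{a_3}(X_4,X_5)$ with $a_3,a_4,a_5$ distinct. The
sets $\{1,2,4\}$ and $\{1,2,5\}$ are then mixed. Put
\[
f=\phi_{\{1,2,4,5\}},\qquad h=h_{\{4,5\}}^{a_3},\qquad
E=\{h=0,\ z(k_1,k_2,k_4+k_5)=0\}\subset\bbbc^4 .
\]
By Lemma 5 the function $(hf)|_{h=0}$ has a pole on $E$.

On the plane $E$, both $k_4$ and $k_5$ are nonzero multiples of
$k_3=k_4+k_5$. By (\ref{skew}) and Lemma 4, only three poles of $f$ can
contain $E$. They are $h=0$ and two hyperplanes $z_4=0$, $z_5=0$ with
supports $\{1,2,4\}$, $\{1,2,5\}$. By Lemma 5, $g=hz_4z_5f$ is holomorphic
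near a generic point of $E$.

The same lemma shows that $(z_4f)|_{z_4=0}$ is zero or a constant multiple of
\[
\phi(\rho,k_1+k_2+k_4;X_5,k_5).
\]
Here $\rho$ is a rational function on a plane in $\bbbc^3$ onto which $E$
projects isomorphically. By (\ref{skew}), the two arguments $k_1+k_2+k_4$ and
$k_5$ are independent on $E$. So this function is regular at a generic point
of $E$, and $g|_{z_4=0}$ vanishes to second order on $E$. The same holds for
$g|_{z_5=0}$. Hence $g$ and $dg$ vanish on $E$. It follows that
$(hf)|_{h=0}=g/(z_4z_5)|_{h=0}$ has no pole on $E$, a contradiction. \eop

{\it A representation of $\fr{r}$.} Let $\cal F$ be the vector space of
families of symbols $f=(f_S)$, including $S=\emptyset$, with two properties:

i) all poles have the form $k_i=\beta k_j$ with $\beta\ne0$, or $k_i=$ const;

ii) for waves $(X,k),(Y,l)$ of velocities $a\ne b$, there is no pole on
$k=\beta l$, $\beta\ne0$, unless this hyperplane is $h:=(a-c)k+(b-c)l=0$ for
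a velocity $c\ne a,b$. On each of the latter the pole is at most simple, and
\[
\bigl(hf(X,k;Y,l;T)\bigr)|_{h=0}=f(B^c(X,Y),k+l;T).
\]

By Lemmas 5 and 6, $\phi\in\cal F$, where we put $\phi_\emptyset=0$. For
$X\in V_a$, $\kappa\in\bbbc^*$ and $j\in\bbbz$ define
\[
(X[\kappa,j]f)_T=\Res_{k=\kappa}\,(k-\kappa)^jf(X,k;T)\,dk .
\]
This operator preserves $\cal F$. Property i) is clear from the form of the
denominators. For ii), note that no other pole passes through a generic point
of $\{k=\kappa,\ k_1=\beta k_2\}$. The Laurent expansion in $k-\kappa$
therefore commutes with taking the polar part on $k_1=\beta k_2$.

Let $X\in V_a$, $Y\in V_b$, $a\ne b$, and let the variables of $T$ be
generic. Near $(\kappa,\mu)\in(\bbbc^*)^2$ the poles of $f(X,k;Y,l;T)$ lie on
$k=\kappa$, $l=\mu$ and $l=\mu k/\kappa$. Integrate in both orders over a
small torus on which $|k-\kappa|\ll|l-\mu|$. This gives
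\[
\bigl(\bigl[\,Y[\mu,0],X[\kappa,0]\,\bigr]f\bigr)_T=
\Res_{k=\kappa}\ \Res_{l=\mu k/\kappa}f(X,k;Y,l;T)\,dl\,dk .
\]
By ii) the right-hand side vanishes unless $a\kappa+b\mu=c(\kappa+\mu)$ for a
velocity $c$. In that case the inner residue is $f(B^c(X,Y),k';T)/(b-c)$,
where $k'=k+l=k(b-a)/(b-c)$. Passing to the variable $k'$, we obtain
\[
\bigl[\,Y[\mu,0],X[\kappa,0]\,\bigr]
=\frac{B^c(X,Y)}{b-a}\,[\kappa+\mu,0].
\]
Thus $X(\kappa)\mapsto-X[\kappa,0]$ is a representation of $\fr{r}$.

Finally choose $X,Y,c$ with $B^c(X,Y)\ne0$, and $\kappa,\mu$ in resonance as
above. By (\ref{F}),
\[
(X[\kappa,0]\,Y[\mu,-1]\,\phi)_\emptyset=\frac{B^c(X,Y)}{a-c}\ne0 .
\]
So $\fr{r}\ne0$, and Theorem 1 is proved. \eop

{\bf 5. Real forms.}
In applications the velocities are real. The next theorem shows that the
reductions of the kinds studied in \cite{GG,GGK} then give all integrable
irreducible systems, provided that nonregular $J$ are allowed.

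\medskip
{\bf Theorem 2.} {\it If the velocities of (\ref{red}) are real, then
$m\le2$, and after a common rescaling $\ad_I$ and $\ad_J$ have real spectra.
The real forms of the system are exactly the constraints $\sigma u=u$, where
$\sigma$ is an antilinear involutive automorphism of $\fr{g}$ with
\[
\sigma\theta=\theta\sigma,\qquad \sigma J=\eta J,\qquad\sigma I=\eta I,
\qquad\eta=\pm1 .
\]}

{\it Proof.} Rescale so that one nonzero degree of $\fr{g}$ is real. Suppose
that $p=(k,ak)$ is real, that $q=(l,bl)$ with $b\ne a$, and that $p+q$ has
velocity $c$. Then $(a-c)k+(b-c)l=0$, so $p+q$ is real. Hence the spaces
$\fr{g}_p$ with real $p$ form a stable family. By Lemma 1 and simplicity, all
degrees are real. Multiplication by $\omega$ permutes them, so $m\le2$.

A real form is given by an antilinear involution $X\mapsto X^*$ of $V$
preserving $A$ and $B$. It induces the antilinear automorphism
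$X(k)\mapsto X^*(k^*)$ of $\fr{l}$. As at the end of Section 3, the
involution extends to an antilinear automorphism $\sigma$ of $\fr{g}$ which
commutes with $\theta$ and maps $\fr{g}_p$ to $\fr{g}_{\eta p}$ for some
$\eta$. The degrees form a finite real set, so $\eta=\pm1$. The automorphism
$\sigma^2$ preserves degrees and fixes $V$. It therefore fixes all components
$X_p$, which generate $\fr{g}$, and so $\sigma^2=1$. Conversely, every such
$\sigma$ preserves $V$, $A$ and $B$. \eop

{\bf 6. Hamiltonian structures.}
The degeneration of one symplectic form under a reduction leaves open whether
the reduced system has some other canonical or local structure. We now settle
this question.

Identify $V^*$ with $V$ by the Killing form $\langle\cdot,\cdot\rangle$,
which is nondegenerate on each $V_a$. An operator is {\it local} if it is a
matrix differential operator whose coefficients are polynomials in
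$u,u_x,\dots$. Let $F_*$ be the linearization of $F$. Every Hamiltonian
operator $P$ of the system is {\it invariant} \cite[Ch.~7]{Ol}, that is,
\begin{equation}\label{inv}
(\partial_t-F_*)P=P(\partial_t+F_*^\dag).
\end{equation}

{\bf Theorem 3.} {\it The local invariant operators of (\ref{red}) are:

a) the multiples of $\ad_J$, if $m=1$;

b) the multiples of $\partial_x+\ad_u$, if $m\ge2$ and $\fr{z}^\theta=0$;

c) only zero, if $m\ge2$ and $\fr{z}^\theta\ne0$.

\noindent In cases a) and b) the system is Hamiltonian with respect to the
indicated operator. In case c) it has no local Hamiltonian structure.}

{\it Proof.} We first recall the known nonlocal hierarchy, cf.\
\cite{Ge,Te}, and check its invariance for arbitrary $J$. Let $\pi$ and
$\pi_0$ be the projections onto $\fr{m}$ and $\fr{z}$, and extend $A$ by zero
on $\fr{z}$. Put $\nabla_x=\partial_x+\ad_u$ and
$\nabla_t=\partial_t+\ad_{Au}$. These operators commute, and on
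$\fr{m}$-valued functions
\[
\partial_t-F_*=\nabla_t-\nabla_xA,\qquad
\partial_t+F_*^\dag=\pi(\nabla_t-A\nabla_x).
\]
The Jacobi identity and $[J,Au]=[I,u]$ show that $P_0=\ad_J$ satisfies
(\ref{inv}). Next put
\[
P_1\xi=\nabla_x\tilde\xi,\qquad
\tilde\xi=\xi-\partial_x^{-1}\pi_0[u,\xi].
\]
On symbols $\partial_x^{-1}$ is division by the total wave number, and
$\tilde\xi$ is characterized by $\pi\tilde\xi=\xi$ and
$\nabla_x\tilde\xi\in\fr{m}$. Let $w=(\nabla_t-A\nabla_x)\tilde\xi$. Since
$A$ commutes with $\ad\fr{z}$, we have $\pi w=(\partial_t+F_*^\dag)\xi$. Also
$\nabla_xw=(\partial_t-F_*)P_1\xi\in\fr{m}$. Hence $P_1$ is invariant, and so
are all the operators
\[
P_\nu=(P_1P_0^{-1})^\nu P_0,\qquad\nu\ge0 .
\]
For $u\in V$ we have $\theta P_\nu=\omega^{1-\nu}P_\nu\theta$. Thus $P_\nu$
restricts to $V$ when $\nu\equiv1\pmod m$. For $m=2$ this is the parity rule
of \cite{GG}.

Case a) is Hamiltonian by Section 4. In case b) we have $V=\fr{g}^\theta$.
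Then $P_1=\partial_x+\ad_u$ is the current algebra bracket, and the
Hamiltonian is $\frac12\int\langle u,Au\rangle\,dx$.

It remains to exclude all other operators. The homogeneous components of an
invariant operator are invariant. So let $P\ne0$ be local, invariant and of
weight $\nu$. Denote by $P^{(j)}(X_1,\dots,X_j;Y)$ the symbol of its part of
degree $j$ in $u$, with the wave numbers suppressed. For $X\in V_a$ put
$C(X,Y)=\sum_c(c-a)[X,Y]^c$, so that $-F_*^\dag\xi=A\xi_x+C(u,\xi)$. The map
$C$ also satisfies (\ref{three}). If $S$ consists of all $j+1$ waves, then
(\ref{inv}) reads
\begin{multline}\label{P}
h_S^c\,(P^{(j)})^c=\Bigl[\sum_iB(X_i,P^{(j-1)}(\dots;Y))
-\sum_iP^{(j-1)}(\dots;C(X_i,Y))\\
-\sum_{i<i'}P^{(j-1)}(B(X_i,X_{i'}),\dots;Y)\Bigr]^c,
\end{multline}
where the dots stand for the remaining $X$'s. Call a symbol {\it diagonal} if
its only nonzero components are those in which all arguments and the value
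have the same velocity. By (\ref{P}), $P^{(j)}$ is diagonal whenever
$P^{(j-1)}=0$.

{\it Step 1: $P^{(0)}\ne0$.} Suppose that the lowest nonzero term $P^{(j)}$
has $j\ge1$. Apply (\ref{P}) in degree $j+1$ to $X_1,\dots,X_j,Y\in V_a$ and
a further wave $(X',k')$ of velocity $b\ne a$, and take $c\ne a,b$. By
(\ref{three}) and diagonality, the right-hand side is just
$B^c(X',P^{(j)}(X_1,\dots,X_j;Y))$. This polynomial is independent of $k'$
and is divisible by $h_S^c$, which contains $k'$. So it vanishes, and
(\ref{irr}) gives $P^{(j)}=0$, a contradiction. Thus a local invariant
operator is determined by $P^{(0)}$.

{\it Step 2: the form of $P^{(0)}$.} Write $P^{(0)}=\Pi\,\partial_x^\nu$,
where $[\Pi,A]=0$. For waves $(X,k),(Y,l)$ of velocities $a\ne b$, equation
(\ref{P}) becomes
\[
h_S^c\,(P^{(1)})^c=(b-a)l^\nu[X,\Pi Y]^c-(c-a)(k+l)^\nu\,\Pi[X,Y]^c .
\]
On $h_S^c=0$ we have $(b-a)l=(c-a)(k+l)$. Hence the map
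$\hat\Pi:Y(l)\mapsto l^{\nu-1}(\Pi Y)(l)$ satisfies
$\hat\Pi[x,y]=[x,\hat\Pi y]$ for $x,y\in\fr{l}$ of independent degrees. Its
eigenspaces for a fixed eigenvalue form a stable family. By Lemma 1,
$\hat\Pi$ is scalar on the nonzero degrees of some simple summand of
$\fr{l}$. Since $\hat\Pi\tau_s=s^{\nu-1}\tau_s\hat\Pi$, the same is true for
every summand. The scalar $\gamma$ for $\fr{g}^{(1)}$ is nonzero, because
$\Pi\ne0$. Taking $s=\omega$ and using (\ref{model}), we get
\[
\nu\equiv1\pmod m,\qquad \Pi=\gamma\ad_J^{1-\nu}.
\]
If $\nu=0$, then $m=1$ and $P=\gamma\ad_J$.

{\it Step 3: $\nu\ge1$.} The operator $\Delta=P-\gamma P_\nu$ satisfies
(\ref{P}), with rational symbols. Since $\Delta^{(0)}=0$, the symbol
$\Delta^{(1)}$ is diagonal. Take waves $(X,k),(Y,l)$ of velocity $a$ and
$(X',k')$ of velocity $b\ne a$. For $\Delta^{(2)}(X,X';Y)$ and $c=b$ the
right-hand side of (\ref{P}) vanishes, while $h_S^b=(a-b)(k+l)\ne0$. Hence
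$P_\nu^{(2)}(X,X';Y)^b$ is a polynomial. By the definition of $P_\nu$, its
residue on $k+l=0$ is
\[
-\sum_{i+j=\nu-1}(k')^i\,l^j\,\ad_J^{-i}[X',H_j],\qquad
H_j=\pi_0[X,\ad_J^{-j}Y].
\]
So for $0\le j\le\nu-1$ the element $H_j$ commutes with all $V_b$, $b\ne a$.
It has degree zero, so it commutes with all $\fr{g}_q$ of velocity other than
$a$. By (\ref{nn}), $H_j=0$.

Now $\langle J,H_1\rangle=-\langle X,Y\rangle$, which is not identically
zero. Therefore $\nu=1$. For $H\in\fr{z}^\theta$ we get
$\langle[H,X],Y\rangle=\langle H,H_0\rangle=0$ for all $a$ and all
$X,Y\in V_a$. So $H$ commutes with $V$, hence with $\fr{g}$, and $H=0$. We are
in case b), and Step 1 gives $P=\gamma P_1$. \eop

Theorems 1 and 3 give a converse to the construction of \cite{ZM}. Suppose
that an irreducible system (\ref{sys}) is Hamiltonian for a canonical
bracket, that is, one given by a constant invertible matrix. Suppose also
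that it has a conserved polynomial density whose variational derivative
contains $\partial_x^nu$, $n\ge2$, with an invertible constant matrix. The
Hamiltonian flow of this density is a nondegenerate higher symmetry. Hence
the system is the unreduced $N$-wave equation of a simple Lie algebra.

\medskip

{\bf 7. Examples.}

{\bf A)} {\it Pairwise distinct real velocities.} Let an irreducible system
with real velocities and all $\dim V_a=1$ have a nondegenerate higher
symmetry. The degrees $p$ and $-p$ have the same velocity, so $m\ne1$. By
Theorem 2, $m=2$, and $\dim\fr{g}_p\le1$ for $p\ne0$. Then $[\fr{z},\fr{z}]$
acts trivially on $\fr{m}$ and must vanish. So $\fr{z}$ is a Cartan
subalgebra, and $\theta$ acts on it by $-1$.

It follows that $N$ is the number of positive roots of $\fr{g}$, and that
case b) of Theorem 3 applies. For $N=5,7,8,11,13,14$ no choice of couplings
gives such a system. For $N=4$ the algebra is $sp(4)$, with positive roots
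$2e_1$, $2e_2$, $e_1\pm e_2$. The four velocities $\alpha(I)/\alpha(J)$,
suitably ordered, must then have cross-ratio $-1$.

{\bf B)} {\it A $\bbbz_2$-reduction with no local Hamiltonian structure.}
Let $\fr{g}=sl(4)$ and let $\theta$ be conjugation by
${\rm diag}\,(1,1,-1,-1)$. Take $I$ and $J$ of the form
$\left(\begin{smallmatrix}0&d\\ d&0\end{smallmatrix}\right)$, with generic
real diagonal $2\times2$ matrices $d$. Then $N=6$ and
${\rm diag}\,(1,-1,1,-1)\in\fr{z}^\theta$, so case c) applies.

{\bf C)} {\it A $\bbbz_4$-reduction with a local structure.} Let
$\fr{g}=so(8)$ and let $\theta$ lift the Weyl group element
$(x_1,x_2,x_3,x_4)\mapsto(x_2,-x_1,x_4,-x_3)$. Then $\theta^2$ acts by $-1$
on the Cartan subalgebra $\fr{h}$, so $\theta^4=1$. Take a generic basis
$I,J$ of the $i$-eigenspace in $\fr{h}$. The element $J$ is regular, $N=6$
and $\fr{z}^\theta=0$, so case b) applies. By Theorem 2 the velocities cannot
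all be real.

\medskip

{\bf 8. Conclusions.}
For an irreducible $N$-wave system, one nondegenerate higher symmetry
produces the Lax pair (\ref{lax}) and the whole hierarchy. The simple Lie
algebra is generated by the three-wave resonances. The reduction group is its
stabilizer under rescaling of the wave numbers. A canonical Poisson bracket
exists exactly when this group is trivial, and none of the systems has two
independent local Hamiltonian structures.

Three questions are not settled here: i)~symmetries with a singular matrix
$D$, for which Lemma 3 fails; ii)~reducible systems, where Lie algebras with a
radical appear; iii)~nonlinearities which violate (\ref{three}) or contain
cubic terms.

\end{document}
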